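# Optimal Rebalancing for Dashboard Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

Hartline, Johnsen, Nekipelov and Zoeter showed that a repeated winner-pays-bid mechanism with bidding dashboards can imitate a sequential truthful mechanism. For values in $[0,1]$, the total payments differ by at most $1/\eta$, provided every forecast allocation probability is at least $\eta$.

We remove both the assumption and the factor $1/\eta$. Up to an arbitrarily small slack, the cumulative difference never exceeds the largest single-stage forecast error, and this is optimal. We also settle the single-call model up to constant factors. With $T$ stages, perturbation probability $\rho\le 1/10$ and bids at least $-\beta$, the optimal total incentive error is
$$\Theta\Big(\min\Big\{T,\ \sqrt{T/\rho},\ 1+\frac1{\rho\beta}\Big\}\Big).$$
Finally, we give conditions under which following the dashboard is exactly optimal for discounting agents, and we extend bounded rebalancing to multi-dimensional agents.

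## 1. Model and results

### 1.1 Model

We use the winner-pays-bid model of Hartline, Johnsen, Nekipelov and Zoeter [HJNZ]. Values lie in $[0,1]$; for values in $[0,\bar v]$, multiply all monetary bounds by $\bar v$. The agents' values and the stage allocation algorithms form an arbitrary sequence, fixed in advance. The algorithms use fresh randomness in each stage.

Each agent has her own dashboard, so we fix one agent, with value $v_t$ in stage $t$. Let $x_t(z)\in[0,1]$ be her expected allocation when the algorithm receives $z$ from her and the current inputs of the others. The function $x_t$ is nondecreasing. Put
$$u_t(z)=\int_0^z x_t,\qquad p_t(z)=zx_t(z)-u_t(z).$$
The report $z=v$ maximizes $vx_t(z)-p_t(z)$, and the maximum is $u_t(v)$ [M]. The *sequential truthful mechanism* charges $p_t$ in stage $t$.

**Dashboards.** A *dashboard* is a function $D$ from an interval of permitted bids to $[0,1]$. Each value $v$ must have a unique maximizer $c(v)$ of $(v-b)D(b)$, and $c$ must be a bijection from $[0,1]$ onto the permitted bids. In stage $t$ the platform:

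1. publishes $D_t$ and receives a bid $b_t$;
2. reads the bid as the *report* $r_t=c_t^{-1}(b_t)$;
3. runs the algorithm on the reports and charges $b_tX_t$, where $X_t\in[0,1]$ is the realized allocation.

The agent *follows the dashboard* if $r_t=v_t$. We write $y_t=D_t\circ c_t$ for the allocation that the dashboard predicts at each value.

A dashboard is *$\beta$-admissible* if $-\beta\le c(v)\le v$ for all $v$. Thus $0$-admissibility means individual rationality and no payments to the agent.

**Forecasts.** Call a function on $[0,1]$ *regular* if it is continuous, strictly increasing, and absolutely continuous on compact subintervals of $(0,1]$. In each stage the platform has a regular *forecast* $\hat y_t:[0,1]\to[0,1]$ of $x_t$. It may depend on the past in any way and may be wrong. ([HJNZ, Proposition 1] likewise assume strict monotonicity and differentiability in order to invert bids.)

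The forecast's bid function and the truthful unit price are
$$\hat c_t(v)=v-\frac1{\hat y_t(v)}\int_0^v\hat y_t,\qquad \pi_t=\frac{p_t(r_t)}{x_t(r_t)}\in[0,r_t],$$
with $0/0=0$. The *forecast error* is $e_t=\pi_t-\hat c_t(r_t)\in[-1,1]$. The *ledger* records what the agent owes:
$$L_1=0,\qquad L_{t+1}=L_t+X_t(\pi_t-b_t).\tag{1}$$

**Performance.** We use two measures over $T$ stages.

- The *balance* is the largest magnitude, over fixed sequences of report profiles, of the expected difference between total truthful and total actual payments. This difference is $\mathbb E L_{T+1}$. Balance $B$ makes the mechanism $B/T$ *incentive consistent* [HJNZ, Proposition 2].
- The *gain* is the most that an agent can add to her expected total utility by any adaptive strategy, relative to following the dashboard, when the others follow theirs.

The agent's utility is $\sum_tX_t(v_t-\pi_t)+L_{T+1}$. When the others follow their dashboards, $x_t$ does not depend on her behavior, and following maximizes the expectation of each term of the sum. Hence
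$$\text{gain}\ \le\ \sup_{\text{strategies}}\mathbb E L_{T+1}-\mathbb E_{\text{follow}}L_{T+1}.\tag{2}$$

### 1.2 Previous results

To my knowledge, the best bounds for this problem are those of [HJNZ]. For winner-pays-bid mechanisms they assume $\hat y_t\ge\eta>0$ everywhere and give the following.

- If forecast errors are at most $d$, the balance is at most $d/\eta$ (their Theorem 4). This uses "reference" dashboards, whose bids may be negative, exceed the value, or fail to be invertible.
- With bids between zero and the value, the balance is at most $1/\eta$ (their Theorem 5).
- In the *single-call* model, the platform sees only the outcome $X_t\in\{0,1\}$ of one live run of the algorithm, and it perturbs each agent's input with probability $\rho$. Their bounds are $1/\eta$ for the balance and $1/(\rho\eta)$ for the realized ledger (their Corollaries 2 and 3). These again use reference dashboards, and their choice of $\eta$ is at most $\rho$.

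An accurate forecast of a small click or booking probability has small $\eta$. If $\hat y_t(0)=0$, these results give no bound.

Deng, Hartline, Mao and Sivan [DHMS] study dashboards whose predictions are guaranteed. They accept a welfare loss that depends on how quickly values change, whereas the problem here is to implement a given algorithm under arbitrary changes. Kayongo, Hullman and Hartline [KHH] study dashboards experimentally.

Babaioff, Kleinberg and Slivkins [BKS] introduced single-call mechanisms. Wilkens and Sivan [WS] determined the optimal trade-off between perturbation and payment size for exactly truthful one-shot mechanisms.

### 1.3 New results

Throughout, $\tau\in(0,1]$ is a slack that the designer may choose as small as desired.

**Theorem 1 (optimal balance).** *For arbitrary forecasts there is a $0$-admissible dashboard mechanism such that, for all behavior, all realizations and all $t$,*
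$$|L_t|\le\tau+\max_{s<t}|e_s|,\qquad \int_0^1|y_t-\hat y_t|\le|L_t|,$$
*where an empty maximum is zero. If forecast errors are at most $d$, the balance is therefore at most $d+\tau$ and the gain is at most $2(d+\tau)$.*

*Conversely, for each $d<1/2$ there is a class of instances with forecast errors at most $d$ on which every dashboard mechanism has balance at least $d$.*

The mechanism does not need to know $d$ or $T$. One can always take $d=1$, and the forecast $\hat y(v)=v$ gives $d=1/2$. So the infimum worst-case balance is exactly $1/2$.

**Theorem 2 (optimal single-call trade-off).** *Let $\rho\in(0,1)$ and $\beta\ge0$, and put*
$$M=\min\Big\{T,\ \sqrt{T/\rho},\ \frac1{2\rho\beta}\Big\},\qquad\text{with }1/0=\infty.$$

*(a) For arbitrary forecasts there is a $\beta$-admissible single-call dashboard mechanism, using the same perturbation as [HJNZ], with balance at most $1+\tau+M$ and gain at most $2+2\tau+M$. If $\beta\ge1/\rho-1$, then $M$ can be replaced by $0$, and $|L_t|\le1/\rho+\tau$ always.*

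*(b) Let $\rho\le1/10$. Every single-call winner-pays-bid mechanism that perturbs an input with probability at most $\rho$ in each stage, and whose prices lie between $-\beta$ and the report, has worst-case gain $\Omega(1+M)$. The implied constant is absolute.*

As in [HJNZ], single-call balance is measured against the truthful mechanism for the perturbed algorithm. Section 4.2 defines the class in (b) formally.

When rebates are allowed, part (a) improves the balance from $1/\eta\ge1/\rho$ to $1+\tau$. It improves the ledger bound from $1/(\rho\eta)\ge1/\rho^2$ to $1/\rho+\tau$. With nonnegative bids the optimum is $\Theta(\min\{T,\sqrt{T/\rho}\})$, so no bound independent of $T$ is possible.

Theorem 1 shows that some imbalance is unavoidable at any finite horizon. Its present value over an infinite horizon can nevertheless be zero.

**Theorem 3 (exact incentives).** *Suppose the horizon is infinite, the agent has a known discount factor $\delta\in(0,1)$, and allocations are divisible, so that $X_t=x_t(r_t)$. Suppose the others follow their dashboards and her truthful payments satisfy*
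$$\sum_{s\ge t}\delta^{s-t}p_s(v_s)\ge5\qquad\text{for every }t.\tag{3}$$
*There is a $0$-admissible dashboard mechanism in which her total discounted gain is at most $\tau$.*

*If also every $x_t$ is $\kappa$-Lipschitz and $\tau\le((1-\delta)/\kappa)^3$, then following the dashboard is exactly optimal, and her discounted payments exactly equal the truthful ones.*

Condition (3) holds, for example, if her truthful payment in each stage is at least $5(1-\delta)$. If all agents satisfy the hypotheses of the second part, following the dashboard is an exact Nash equilibrium.

[HJNZ] remark, without a theorem, that their approach should extend to multi-dimensional agents. We prove such an extension.

**Theorem 4 (multi-dimensional agents).** *Take any sequence of truthful, individually rational mechanisms with nonnegative payments, finitely many outcomes, and outcome values in $[0,1]$. There is a pay-your-bid dashboard mechanism with the same allocation on every report profile, bids between zero and value, and $|L_t|<1+\tau$ always.*

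This covers VCG combinatorial auctions, with a bound independent of the numbers of agents and items. Theorems 1, 3 and 4 assume that the platform can compute truthful payments after seeing the reports.

## 2. The clipped dashboard

[HJNZ] repay the ledger by adding a constant to the forecast's expected payment. This changes the bid by that constant divided by $\hat y(v)$, so they scale the correction by $\eta$ to prevent overshooting. We instead choose the bid function first and then solve for a dashboard that induces it.

The first lemma does this by integrating the usual first-price first-order condition (see [GPV]).

**Lemma 5.** *Let $c$ be regular with $c(v)<v$ for $v>0$, and let $a\in(0,1]$. Define*
$$y(v)=a\exp\Big(-\int_v^1\frac{c'(z)}{z-c(z)}\,dz\Big)\quad(v>0),\tag{4}$$
*and extend $y$ continuously to $0$. Then $D=y\circ c^{-1}$ is a dashboard with bid function $c$, and*
$$\int_0^1y=(1-c(1))\,a+c(0)y(0).\tag{5}$$

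*Proof.* The function $y$ is regular and takes values in $[0,a]$. It satisfies $(v-c)y'=c'y$ almost everywhere. Hence $U(v)=(v-c(v))y(v)$ satisfies $U'=y$ almost everywhere. By local absolute continuity and continuity at $0$, we have $U(v)-U(w)=\int_w^vy$ for all $v,w\in[0,1]$. This gives (5).

According to $D$, an agent with value $v$ who bids $c(w)$ in place of $c(v)$ loses
$$U(v)-U(w)-(v-w)y(w)=\int_w^v\big(y(z)-y(w)\big)\,dz.$$
This is positive whenever $w\ne v$. ∎

For a forecast $\hat y$ we have $0<\hat c(v)<v$ for $v>0$, and $\hat c'=(v-\hat c)\hat y'/\hat y$ almost everywhere. So $\hat c$ is regular, and (4) with $c=\hat c$ and $a=\hat y(1)$ returns $\hat y$.

Given a *shift* $\lambda\in\mathbb R$, a number $\varepsilon\in(0,1]$ and $\beta\ge0$, define
$$\ell(v)=\varepsilon\hat c(v)-\beta,\qquad h(v)=(1-\varepsilon)v+\varepsilon\hat c(v),\qquad c=\operatorname{median}\{\ell,\ \hat c+\lambda,\ h\}.$$
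Note that $\ell\le\hat c\le h$, $\ \ell\le\varepsilon-\beta$, and $h(v)\ge v-\varepsilon$.

A median of regular functions is regular, and $-\beta\le c(v)\le h(v)<v$ for $v>0$. So Lemma 5 with $a=\hat y(1)$ gives a $\beta$-admissible dashboard. We call it the **clipped dashboard**.

**Lemma 6.** *The clipped dashboard has the following properties, for every $r\in[0,1]$.*

*(i) $\int_0^1|y-\hat y|\le|\lambda|$.*

*(ii) If $\pi\le r$, then $\lambda+\pi-c(r)\le\max\{\pi-\hat c(r),\ \lambda+\varepsilon\}$.*

*(iii) If $\pi\ge-\beta$, then $\lambda+\pi-c(r)\ge\min\{\pi-\hat c(r),\ \lambda-\varepsilon\}$.*

*Proof.* Part (ii) follows from $c(r)\ge\min\{\hat c(r)+\lambda,\ r-\varepsilon\}$. Part (iii) follows from $c(r)\le\max\{\hat c(r)+\lambda,\ \varepsilon-\beta\}$.

For (i), first let $\lambda\ge0$, so that $c=\min\{\hat c+\lambda,h\}$. Almost everywhere, $c$ agrees in value and derivative with one of these two functions. The integrand in (4) is then
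$$\frac{\hat c'}{v-\hat c-\lambda}\quad\text{or}\quad\frac{1-\varepsilon+\varepsilon\hat c'}{\varepsilon(v-\hat c)},$$
with positive denominator. Either expression is at least $\hat c'/(v-\hat c)$, so $y\le\hat y$.

If $\lambda<0$, then $c=\max\{\hat c+\lambda,\ell\}$. Hence $c\le\hat c$ and $c'\le\hat c'$ almost everywhere, so $y\ge\hat y$.

In both cases (5) gives
$$\int_0^1(y-\hat y)=(\hat c(1)-c(1))\,\hat y(1)+c(0)y(0).$$
We have $|c(1)-\hat c(1)|\le|\lambda|$. The last term is zero in the first case and nonpositive in the second. This proves (i). ∎

In stage $t$ we always use $\varepsilon_t=\tau/(t(t+1))$, so that $\sum_{s\ge t}\varepsilon_s=\tau/t$.

## 3. Proof of Theorem 1

**Upper bound.** In stage $t$, publish the clipped dashboard for $\hat y_t$ with shift $L_t$ and $\beta=0$. Lemma 6(i) bounds its distance from the forecast.

By (1), $L_{t+1}$ is a convex combination of $L_t$ and $L_t+\pi_t-c_t(r_t)$. Since $0\le\pi_t\le r_t$, Lemma 6 gives
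$$\min\{e_t,\ L_t-\varepsilon_t\}\ \le\ L_{t+1}\ \le\ \max\{e_t,\ L_t+\varepsilon_t\}.\tag{6}$$
By induction, $|L_t|\le\max_{s<t}|e_s|+\sum_{s<t}\varepsilon_s$. The balance bound follows, and the gain bound follows from (2).

**Lower bound.** Take the forecast $\hat y(v)=v$, so that $\hat c(v)=v/2$. Choose $k_+,k_->0$ with $k_\pm/(k_\pm+1)=\frac12\pm d$. Let a second agent's current report determine whether our agent faces $x(z)=z^{k_+}$ or $x(z)=z^{k_-}$. The truthful unit price at report $r$ is $(\frac12\pm d)r$, so all forecast errors are at most $d$.

Let our agent report $1$ in the first stage and $0$ afterwards. She wins only in the first stage. Her expected payment is the same in both cases, because her dashboard is published before the second agent bids. The two truthful payments differ by $2d$, so one of them is missed by at least $d$. The argument also covers randomized dashboards and negative bids. ∎

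## 4. Proof of Theorem 2

### 4.1 Upper bound

We use the perturbation and payment estimator of [HJNZ], which follow [BKS]. Independently for each agent and stage, with probability $\rho$, the report is replaced by a uniform $z\in[0,1]$. The function $x_t$ is now averaged over the other agents' perturbations.

Put $V=(1-\rho)/\rho$ and redefine
$$\pi_t=\begin{cases}r_t&\text{if the report is not replaced,}\\-V&\text{if it is replaced by }z<r_t,\\0&\text{otherwise.}\end{cases}$$
Given $r_t$, the expected allocation is $(1-\rho)x_t(r_t)+\rho\int_0^1x_t$, and
$$\mathbb E[X_t\pi_t]=(1-\rho)r_tx_t(r_t)-\rho V\int_0^{r_t}x_t=(1-\rho)p_t(r_t)\ge0.\tag{7}$$
This is the truthful payment for the perturbed algorithm, so (2) still holds.

Keep the ledger (1), and publish the clipped dashboard with shift $L_t$ and parameter $\beta$.

**Debt.** Since $\pi_t\le r_t$, the right inequality in (6) holds. So $L_t\le1+\tau$ always, under every strategy. If $\beta\ge V$, the left inequality also holds. As $e_t\ge-V-1=-1/\rho$, it gives $L_t\ge-1/\rho-\tau$.

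**Credit.** It remains to prove that, for every fixed sequence of report profiles,
$$-\mathbb E L_{T+1}\le1+\tau+M.\tag{8}$$
Following the dashboard produces such a sequence. So (8), the debt bound and (2) give both the balance and the gain in (a).

Bids are at most $1$, so (7) gives $-\mathbb E L_{T+1}\le T$. For the other two terms of $M$, we compare the credit with a queue. The recursion below is Lindley's [L], and the moment argument is Kingman's [K].

For fixed reports, the pairs $(X_t,\pi_t)$ are independent across stages. Condition on $X_1,\dots,X_T$, and let $K$ be the number of wins. If $K=0$, the ledger is zero. Otherwise, let $\xi_k$ be the value of $-\pi_t$ at the $k$th win. The $\xi_k$ are conditionally independent, lie in $[-1,V]$, and have nonpositive means by (7).

Let $Q_k$ be minus the ledger after the $k$th win, with $Q_0=0$. Let $\varepsilon_{(k)}$ be the value of $\varepsilon_t$ at that win. The bid at that win is at most $\max\{1-Q_{k-1},\ \varepsilon_{(k)}-\beta\}$. Hence
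$$Q_k\le\max\{1,\ Q_{k-1}+\varepsilon_{(k)}-\beta\}+\xi_k.$$
Define $W_0=0$ and $W_k=\max\{0,\ W_{k-1}+\xi_k-\beta\}$. Induction on $k\ge1$ gives
$$Q_k\le1+\sum_{j\le k}\varepsilon_{(j)}+W_{k-1}+\xi_k.$$
Therefore $\mathbb E Q_K\le1+\tau+\mathbb E W_{K-1}$. If $\beta\ge V$, then every $W_k$ is zero, which proves the claim for that case.

In general, $W_k$ is a nondecreasing convex function of each $\xi_j$. Let $Z$ equal $V$ with probability $\rho$ and $-1$ otherwise, so that $\mathbb E Z=0$ and $\mathbb E Z^2=V$. If $\psi$ is nondecreasing and convex on $[-1,V]$, and $\bar\psi$ is its chord over that interval, then
$$\mathbb E\psi(\xi_j)\le\bar\psi(\mathbb E\xi_j)\le\bar\psi(0)=\mathbb E\psi(Z).$$
So replacing the $\xi_j$, one at a time, by independent copies $Z_j$ of $Z$ can only increase $\mathbb E W_k$. Make this replacement.

Reversing the order of the increments shows that $W_k$ has the law of $\max_{0\le j\le k}\sum_{i\le j}(Z_i-\beta)$. Thus $\mathbb E W_k^2$ is nondecreasing in $k$.

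Next, $W_k^2+2\beta W_k\le(W_{k-1}+Z_k)^2$, because either $W_k=0$ or $W_k+\beta=W_{k-1}+Z_k$. Taking expectations gives
$$\mathbb E W_k^2+2\beta\,\mathbb E W_k\le\mathbb E W_{k-1}^2+V.$$
It follows that $\mathbb E W_k^2\le kV$ and $2\beta\,\mathbb E W_k\le V$. Since $V\le1/\rho$, we obtain
$$\mathbb E W_{K-1}\le\min\Big\{\sqrt{T/\rho},\ \frac1{2\rho\beta}\Big\}.$$
This proves (8) and part (a). ∎

### 4.2 Lower bound

One agent suffices. We allow any mechanism whose stages have the following form.

1. The agent reports $r_t$. The mechanism fixes a price $b_t\in[-\beta,r_t]$, using the report, the history and private randomness.
2. An independent coin lands heads with probability $\rho$. On tails, the algorithm is run on $r_t$. On heads, it is run on any input that the mechanism chooses, possibly $r_t$.
3. The outcome $X_t\in\{0,1\}$ is observed and implemented, and the agent pays $b_tX_t$.

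The mechanism may know $T$, but it has no other access to the algorithms. This class includes the mechanism of Section 4.1.

Let $G$ be the worst-case gain over truthful reporting. We use only deviations to a constant report. Such a deviation gains at most twice the balance, so the proof also bounds the balance from below.

**Instances.** Let $\varphi(z)=\min\{1,2(1-z)\}$. Given an integer $1\le n\le T$ and numbers $0\le\Delta\le a\le1$, set
$$x_t(z)=a-\Delta\varphi(z)\quad(t\le n),\qquad x_t\equiv0\quad(t>n).$$
We call $\Delta$ the *gap*. Let $P(r)$ and $N(r)$ be the expected total payment and number of wins under the constant report $r$.

We have $P(0)\le0$ and $N(1)-N(0)\le\Delta n$. An agent with value $1$ can report $0$, so
$$P(1)\le G+\Delta n.\tag{9}$$
Also $N(1)-N(\tfrac12)\ge(1-2\rho)\Delta n\ge0.8\,\Delta n$. An agent with value $\frac12$ can report $1$, so
$$P(1)\ge P(\tfrac12)+0.4\,\Delta n-G.\tag{10}$$

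**Step 1: $G\ge1/8$.** Take $n=a=1$. The expected first-stage price $\mu(r)$ does not depend on the gap. With gap $0$ the agent always wins, so $\mu(1)\le G$ and $\mu(\frac12)\ge\mu(1)-G$.

Now take gap $1$. Conditional on the price, report $1$ wins with probability at least $1-\rho$, and report $\frac12$ wins with probability at most $\rho$. Since prices do not exceed reports,
$$P(1)=\mathbb E X_1-\mathbb E[(1-b_1)X_1]\le\rho+(1-\rho)\mu(1),$$
$$P(\tfrac12)\ge-\mathbb E[(\tfrac12-b_1)X_1]\ge\rho\big(\mu(\tfrac12)-\tfrac12\big)\ge\rho\big(\mu(1)-G-\tfrac12\big).$$
Substituting in (10) gives
$$(1-2\rho)\mu(1)+(1+\rho)G\ge0.4-1.5\rho\ge\tfrac14.$$
The left side is at most $2G$.

**Step 2: $G\ge n/10$ whenever $1\le n\le\min\{T,\ 1/(10\rho(1+\beta))\}$.** Take $a=1$. With gap $0$, (9) gives $P(1)\le G$. With gap $1$, we have $P(\frac12)\ge-\beta\rho n\ge-n/10$, so (10) gives $P(1)\ge0.3n-G$.

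Under report $1$, the two executions can be coupled to agree unless a head occurs in the first $n$ stages. That event has probability at most $\rho n$. The total payment lies in $[-\beta n,n]$, so the two values of $P(1)$ differ by at most $\rho(1+\beta)n^2\le n/10$. Hence $2G\ge0.2n$.

**Step 3: with $\omega=1/1200$, if $\beta\le1$ and $1\le n\le T$, then**
$$G+\beta n\ge\omega\min\{n,\sqrt{n/\rho}\}.\tag{11}$$

This step is a quantitative relative of the nonexistence of nonnegative unbiased estimators [JT]. Put
$$k=\max\{8,\lceil6\rho n\rceil\},\qquad\Delta=\frac1{4\sqrt k},\qquad g=G+\beta n.$$
Consider three instances $j=0,1,2$, with $a=\frac12$ and gap $j\Delta$. Under report $1$, let $Y$ be the total payment plus $\beta n$, so that $0\le Y\le2n$. By (9), (10) and $P(\frac12)\ge-\beta n$,
$$\mathbb E_0Y\le g,\qquad \mathbb E_1Y\ge0.4\,\Delta n-g,\qquad \mathbb E_2Y\le g+2\Delta n.\tag{12}$$

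Let $H$ be the event that the first $n$ coins show at most $k$ heads. Since $k\ge6\rho n$, the Chernoff bound gives $\Pr(H^c)\le(e\rho n/k)^k\le2^{-k}$. Since $2^k\ge80\sqrt k$ for $k\ge8$, we get
$$\mathbb E_1[Y\mathbf 1_{H^c}]\le 2n\,2^{-k}\le0.1\,\Delta n.\tag{13}$$

In instance $j$, simulate a call on input $z$ in the first $n$ stages as follows. With probability $\varphi(z)$, return the next bit of an i.i.d. Bernoulli$(\frac12-j\Delta)$ sequence. Otherwise return a fresh fair bit.

As $\varphi(1)=0$, only heads consume bits of the sequence. So $Y\mathbf 1_H$ is one fixed nonnegative function of the first $k$ bits and of independent randomness whose law does not depend on $j$.

Let $f_j$ be the probability mass function of these $k$ bits. For either value of a single bit, its three probabilities $q_0,q_1,q_2$ satisfy $q_1^2=q_0q_2+\Delta^2$ and $q_0q_2\ge\frac18$. Hence, pointwise,
$$f_1^2\le(1+8\Delta^2)^kf_0f_2\le e^{1/2}f_0f_2\le2f_0f_2.$$
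By Cauchy–Schwarz and $Y\ge0$,
$$\mathbb E_1[Y\mathbf 1_H]\le\sqrt{2\,\mathbb E_0Y\;\mathbb E_2Y}.$$
Together with (12) and (13), this gives
$$0.3\,\Delta n-g\le\sqrt{2g(g+2\Delta n)}.$$
If $g\le\Delta n/100$, the left side is at least $0.29\,\Delta n$ and the right side is at most $0.21\,\Delta n$, a contradiction. Thus $g>n/(400\sqrt k)$. Since $k\le8\max\{1,\rho n\}$, inequality (11) follows.

**Combining the steps.** By Step 1 it suffices to show that $G=\Omega(M)$.

Suppose first that $\beta\ge\omega/2$. Let $A=\min\{T,\ 1/(10\rho(1+\beta))\}$. Then $A=\Omega(M)$, because $1+\beta=O(\beta)$. If $A\ge1$, Step 2 with $n=\lfloor A\rfloor$ gives $G\ge A/20$. If $A<1$, Step 1 gives the same inequality.

Suppose next that $\beta<\omega/2$. Let $n^*=\omega^2/(4\rho\beta^2)\in[1/\rho,\infty]$, and take $n=\min\{T,\lfloor n^*\rfloor\}$. Then $\beta n\le\frac\omega2\min\{n,\sqrt{n/\rho}\}$, so (11) gives
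$$G\ge\tfrac\omega2\min\{n,\sqrt{n/\rho}\}.$$
If $n=T$, this minimum is at least $M$. Otherwise $n\ge n^*/2$, and the minimum is at least $\frac12\sqrt{n^*/\rho}=\omega/(4\rho\beta)\ge\omega M/2$. ∎

## 5. Proof of Theorem 3

The mechanism collects a deposit through high early bids and pays interest on it through lower later bids. Prepayment and account balances are familiar in dynamic mechanism design [ADH, MPTZ]. Here all transfers must pass through winning bids.

Use the ledger
$$L_1=0,\qquad L_{t+1}=\delta^{-1}\big(L_t+X_t(\pi_t-b_t)\big),$$
with $\pi_t$ as in Section 1.1. Publish the clipped dashboard with $\beta=0$ and shift $L_t+2$. For any sequence of reports, let
$$\Lambda=\sum_{t\ge1}\delta^{t-1}X_t(\pi_t-b_t)=\lim_{t\to\infty}\delta^{t-1}L_t.$$

Let $U^*=\sum_t\delta^{t-1}u_t(v_t)$ be the agent's optimal utility in the truthful mechanism. Her utility in the dashboard mechanism is at most $U^*+\Lambda$, with equality if she follows the dashboard. All arguments below hold on each path, so they cover adaptive and randomized strategies.

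**Claim A.** *For any reports, if $\Lambda>0$, then $\Lambda\le\tau-\sum_t\delta^{t-1}u_t(r_t)$.*

Lemma 6(ii), with $\lambda=L_t+2$ and $e_t\le1$, gives $\delta L_{t+1}\le\max\{-1,\ L_t+\varepsilon_t\}$. Hence $L_t\le-\tau/t$ implies $L_{t+1}\le-\tau/(t+1)$. If this ever happens, then $\Lambda\le0$.

So if $\Lambda>0$, we have $L_t>-\tau/t\ge-1$ for all $t$. Every shift then exceeds $1$, and $b_t=h_t(r_t)\ge r_t-\varepsilon_t$. Therefore $X_t(\pi_t-b_t)\le\varepsilon_t-u_t(r_t)$. Summing proves the claim.

**Claim B.** *If the agent follows the dashboard, then $\Lambda\ge0$.*

If $L_t>-3$ infinitely often, this follows from the limit formula for $\Lambda$. Otherwise let $S$ be the last stage with $L_S>-3$. It exists because $L_1=0$. For $t>S$ the shift is at most $-1$, so $b_t=\ell_t(r_t)\le\varepsilon_t$. Also $b_S\le1$. By (3),
$$\delta^{1-S}\Lambda=L_S+\sum_{t\ge S}\delta^{t-S}\big(p_t(v_t)-X_tb_t\big)\ge-3+5-1-\tau\ge0.$$
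This proves the claim.

Thus following the dashboard earns at least $U^*$, and no strategy earns more than $U^*+\tau$. This is the first statement of the theorem.

**Exactness.** Suppose each $x_t$ is $\kappa$-Lipschitz, and write $g_t(z)=x_t(z)-x_t(0)$. The area under $g_t$ on $[0,z]$ contains a triangle of height $g_t(z)$ and base $g_t(z)/\kappa$. Also $p_t(z)\le zg_t(z)$. Hence
$$u_t(z)\ge zx_t(0)+\frac{g_t(z)^2}{2\kappa},\qquad p_t(z)\le g_t(z).\tag{14}$$

Put $U_0=\sum_t\delta^{t-1}v_tx_t(0)$. By (14), Cauchy–Schwarz and (3),
$$U^*\ge U_0+\frac1{2\kappa}\sum_t\delta^{t-1}p_t(v_t)^2\ge U_0+\frac{25(1-\delta)}{2\kappa}.$$

Now consider reports with $\Lambda>0$. Claim A gives $\sum_t\delta^{t-1}u_t(r_t)<\tau$. Payments are nonnegative, so by (14) and Cauchy–Schwarz the agent's utility is at most
$$U_0+\sum_t\delta^{t-1}\sqrt{2\kappa\,u_t(r_t)}\ \le\ U_0+\sqrt{\frac{2\kappa\tau}{1-\delta}}\ \le\ U_0+\frac{\sqrt2\,(1-\delta)}\kappa\ <\ U^*.$$
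Reports with $\Lambda\le0$ also earn at most $U^*$. Following the dashboard earns $U^*+\Lambda$ with $\Lambda\ge0$. It is therefore optimal and has $\Lambda=0$. ∎

## 6. Proof of Theorem 4

The agent has values $v\in[0,1]^m$ for $m$ mutually exclusive outcomes, such as bundles. She bids a vector $b$ and pays $b_o$ if she receives outcome $o$. Receiving nothing is worth zero and costs zero. On report $r$, the given truthful mechanism has outcome probabilities $x_t(r)$ and expected payment $p_t(r)\in[0,\ r\cdot x_t(r)]$.

A dashboard now maps a set of permitted bid vectors to outcome probabilities. As before, the unique maximizer $c(v)$ of $(v-b)\cdot D(b)$ must define a bijection from values onto permitted bids.

**Menus.** A *menu* is a pair of functions $(U,y)$ on $[0,1]^m$ with $U(0)=0$, $\ y(v)\ge0$, $\ \sum_oy_o(v)\le1$, and
$$U(v)>U(w)+y(w)\cdot(v-w)\qquad(v\ne w).\tag{15}$$
These are the utility and allocation of a strictly truthful single-agent mechanism. The forecast may be any menu $(\hat U,\hat y)$, for example $\hat U(v)=\|v\|_2^2/(2m)$ and $\hat y(v)=v/m$.

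**Every menu gives a dashboard.** Applying (15) to $v$ and $0$ in both orders gives $0<U(v)<v\cdot y(v)\le1$ for $v\ne0$. Define
$$\gamma(v)=1-\frac{U(v)}{v\cdot y(v)}\in(0,1),\qquad c(v)=\gamma(v)\,v,$$
with $\gamma(0)=0$. Then (15) says that
$$(v-c(v))\cdot y(v)>(v-c(w))\cdot y(w)\qquad(v\ne w).\tag{16}$$

The map $c$ is injective. Indeed, suppose $c(v)=c(w)=b$ with $v\ne w$. Then $b\ne0$, and both $v-b$ and $w-b$ are positive multiples of $b$. Applying (16) in both orders gives $b\cdot y(v)>b\cdot y(w)$ and the reverse inequality, a contradiction. So $D=y\circ c^{-1}$ is a dashboard, and $0\le c(v)\le v$.

**Adjusting the forecast.** For $\theta\in(-1,1)$, define a menu as follows. At $\theta=0$, use the forecast.

For $\theta>0$, let $k=1/(1-\theta)$ and set
$$U=\hat U^k/k,\qquad y=\hat U^{k-1}\hat y.$$
Condition (15) follows from convexity of $z\mapsto z^k/k$ when $w\ne0$, and from $U(v)>0$ when $w=0$. For $v\ne0$ we have $1-\gamma=(1-\hat\gamma)/k$, so $\gamma\ge\theta$.

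For $\theta<0$, let $\chi(v)$ be the unit vector of an outcome of highest value, and set
$$U=(1+\theta)\hat U+|\theta|\max_ov_o,\qquad y=(1+\theta)\hat y+|\theta|\,\chi.$$
The pair $(\max_ov_o,\chi)$ satisfies (15) with weak inequality, so the mixture is a menu. We have $v\cdot y-U=(1+\theta)(v\cdot\hat y-\hat U)$ and $v\cdot y\ge v\cdot\hat y$. Hence $\gamma\le1+\theta$.

**The mechanism.** Let $B=1+\tau$ and $L_1=0$. In stage $t$, publish the dashboard for $\theta=L_t/B$. On report $r$, put $\alpha=p_t(r)/(r\cdot x_t(r))\in[0,1]$, with $0/0=0$. If outcome $o$ occurs, set
$$L_{t+1}=L_t+r_o\big(\alpha-\gamma(r)\big).$$
If the agent receives nothing, leave the ledger unchanged. The expectation of $\alpha r_o$ is $p_t(r)$, so the ledger again records truthful minus actual payments.

Assume inductively that $|L_t|<B$.

- If $\theta\ge0$, the increment lies in $[-1,\ 1-\theta]$. Hence $-1\le L_{t+1}\le B\theta+1-\theta<B$.
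- If $\theta<0$, the increment lies in $[-(1+\theta),\ 1]$. Hence $-B<B\theta-(1+\theta)\le L_{t+1}\le1$.

Thus $|L_t|<1+\tau$ for all $t$. ∎
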